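\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\BKd}{BKd}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sR}{\mathscr{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title{Matrices of $p$-adic Logarithms: The Optimality of Waldschmidt's Auxiliary Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
Classical lower bounds for ranks of matrices of logarithms rest on a polynomial that is very small on a subgroup of a torus. We prove a $p$-adic small value estimate showing that, under a weak Diophantine hypothesis, no construction of such a polynomial beats the box principle by more than logarithmic factors. This gives an unconditional negative answer to a question of Dasgupta and Kakde: where their strategy for the Matrix Coefficient Conjecture needs Bernstein--Kushnirenko degree below $N^3$, the true minimum is $N^{6+o(1)}$.
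}

\tableofcontents

\section{Introduction}

The conjectures of Leopoldt and Gross--Kuz'min predict the ranks of certain matrices of $p$-adic logarithms of algebraic numbers. Dasgupta and Kakde \cite{dk} deduced both from their Matrix Coefficient Conjecture, which says that a singular $n\times n$ matrix $A$ of logarithms has $\langle w,Av\rangle=0$ for some nonzero $w,v\in\Q^n$. They reduced this conjecture to the construction of auxiliary polynomials of Bernstein--Kushnirenko degree less than $N^n$, and asked whether such polynomials can be made to vanish ``for analytic reasons,'' as in Waldschmidt's proof that the rank is at least half its expected value \cite{w}. The purpose of this article is to determine the degree that such polynomials must have.

Fix a prime $p$, and let $v$ be the valuation on $\Q_p$ with $v(p)=1$. Let $X\subset(\Z_p^*)^n$ be the group generated by $x_i=(x_{ij})_{j=1}^n$ for $i=1,\dots,m$, and put
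\[ A=(\log_p x_{ij})\in M_{m\times n}(p\Z_p). \]
For a nonzero Laurent polynomial $P$ in $t_1,\dots,t_n$, let $S(P)\subset\Z^n$ be its support and $\Delta(P)$ the convex hull of $S(P)$. With $\Sigma$ the standard simplex, the BK-degree of \cite{dk} is
\[ \BKd(P)=\max_{1\le i\le n} n!\,\Vol(\Delta(P),\dots,\Delta(P),\Sigma,\dots,\Sigma), \]
where the mixed volume contains $i$ copies of $\Delta(P)$. Write $|P|_p$ for the largest $p$-adic absolute value of a coefficient, and set
\[ \|P\|_X=\sup_{x\in X}|P(x)|_p,\qquad \|P\|_R=\sup_{t\in\C^n,\ |t_j|<R}|P(t)|. \]

\begin{definition}
A nonzero $P\in\Z[t_1,\dots,t_n]$ is {\em $R$-analytic} if $\|P\|_X\|P\|_R<1$. We denote by $b(R)$ the least BK-degree of an $R$-analytic polynomial.
\end{definition}

In this notation, \cite[Question 7.4]{dk} reads as follows.

\begin{question}[Dasgupta--Kakde] \label{q:dk}
Let $\alpha,\beta,\gamma\ge2$ be integers congruent to $1$ modulo $p$, with maximum $M$. Let $X$ be generated by $(1,\alpha^{-1},\beta^{-1})$, $(\alpha,1,\gamma^{-1})$, $(\beta,\gamma,1)$, so that $A$ is skew-symmetric. Is $b(M^{3N})<N^3$ for all large $N$?
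\end{question}

\begin{theorem} \label{t:answer}
If $\alpha,\beta,\gamma$ are multiplicatively independent, then for large $N$
\[ N^6/(\log N)^{18}\ll b(M^{3N})\ll N^6, \]
so the answer to Question~\ref{q:dk} is no. If they are dependent, then $b(M^{3N})\ll N^2$ and the answer is yes.
\end{theorem}

Here and below, implied constants depend only on $p$ and the $x_i$. Theorem~\ref{t:answer} comes from a formula valid in every dimension and rank.

\begin{definition} \label{d:dio}
For $D\ge1$, let $L(D)$ be the least integer $L\ge1$ with the following property. Whenever $a_1,\dots,a_r\in\Z^n\cap[-D,D]^n$ and the vectors $Aa_1,\dots,Aa_r$ are linearly independent over $\Q_p$, the $m\times r$ matrix they form has an $r\times r$ minor of valuation at most $L$. We call $A$ {\em Diophantine} if $L(D)\ll\log(2D)$.
\end{definition}

For a subspace $V\subset\Q^n$, let $\rho(V)$ be the dimension of the $\Q_p$-span of $AV$. When $\rank A<n$, define
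\[ e(A)=\min_{V:\ \rho(V)<\dim V}\ \frac{\rho(V)\dim V}{\dim V-\rho(V)}. \]

\begin{theorem} \label{t:threshold}
Suppose that $A$ is Diophantine, has rank less than $n$, and has $\Q$-linearly independent columns. Then for large $R$,
\[ \left(\frac{\log R}{(\log\log R)^n}\right)^{e(A)}\ll b(R)\ll(\log R)^{e(A)}. \]
\end{theorem}

For a square matrix, $e(A)<n$ holds exactly when the restriction of $A$ to some rational subspace satisfies Waldschmidt's rank condition. Thus, apart from the boundary case $e(A)=n$, replacing degree by BK-degree gives the analytic method no new Diophantine matrices; see \S\ref{s:discussion}.

The lower bound rests on the following estimate, which has no Diophantine hypothesis. For a compact convex set $K=-K$ in $\R^n$, put
\[ \omega(K)=\max_{G}\ \#\{a\in\Z^n\cap K: Aa\in G\}^{1/\dim G}, \]
where $G$ runs over the nonzero subspaces of $\Q_p^m$.

\begin{theorem}[Small value estimate] \label{t:small}
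Suppose that the columns of $A$ are linearly independent over $\Q$ and that $K\subset[-D,D]^n$. Then every nonzero $P\in\Q_p[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $S(P)-S(P)\subset K$ satisfies
\[ \|P\|_X\ge p^{-(C\,L(D))^n\,\omega(K)}\,|P|_p,\qquad C=21np(2n+3)^n. \]
\end{theorem}

The article proceeds as follows.

\begin{itemize}
\item In \S\ref{s:formal}, which is independent of the rest, we show that the Matrix Coefficient Conjecture does not formally imply either the Structural Rank Conjecture or its own $\Qb$-version.
\item In \S\ref{s:box} we recall Waldschmidt's construction. It gives the upper bounds above and shows that the factor $\omega(K)$ is best possible.
\item In \S\ref{s:strategy} and \S\ref{s:proof} we prove Theorem~\ref{t:small}, and in \S\ref{s:aux} we deduce Theorems~\ref{t:threshold} and~\ref{t:answer}.
\end{itemize}

Theorem~\ref{t:small} may be viewed as a metric form of Masser's interpolation estimate \cite{masserint}, in which an exponent of the same type appears. Analytic estimates for subgroups of $\Z_p^d$ go back to Serre \cite{serre}, who assumed the subgroup to be very well distributed. Robba \cite{robba} and Roy \cite{royint} developed $p$-adic Schwarz and interpolation lemmas in several variables further. Our point is that a polynomial lower bound for minors, with an arbitrary exponent, already gives the optimal exponent in the conclusion, uniformly in the Newton polytope.

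We prove no new case of nonvanishing of a regulator. In December 2026 OpenAI announced a proof of Schanuel's conjecture (see \cite[Remark 1]{lawton}), which would contain the complex Matrix Coefficient Conjecture. The survey \cite{feng} discusses this announcement, together with related work on $p$-adic logarithms and the conjectures of Leopoldt and Gross--Kuz'min. We have not consulted those manuscripts and do not use them. Algebraic independence determines the rank of $A$, whereas our problem is to bound polynomials on $X$ from below once the rank is known.

\section{Relations Among the Three Conjectures} \label{s:formal}

Let $\sM$ be a $\Q$-subspace of $\C$ or $\C_p$. Consider the following conditions.
\begin{quote}
(SR) If $\lambda_1,\dots,\lambda_s\in\sM$ are linearly independent over $\Q$ and the $M_i$ are rational matrices, then $\sum M_i\lambda_i$ has the same rank as $\sum M_i\xi_i$, where the $\xi_i$ are indeterminates.
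\end{quote}
\begin{quote}
(MC$_k$) Every singular $n\times n$ matrix $M$ with entries in the $k$-span of $\sM$ has $\langle w,Mv\rangle=0$ for some nonzero $w,v\in k^n$.
\end{quote}
When $\sM$ is the space of logarithms of algebraic numbers, (SR), (MC$_\Q$) and (MC$_{\Qb}$) are Conjectures 1.1, 1.2 and 2.3 of \cite{dk}. Problem 2.4 of that paper asks for a deduction of the third from the second, or from a strengthening of it. The next result shows that a strengthening, or some further property of logarithms, is needed.

\begin{theorem} \label{t:formal}
There are infinite dimensional spaces $\sM_1$ and $\sM_2$ such that $\sM_1$ satisfies {\rm(MC$_\Q$)} and {\rm(MC$_{\Qb}$)} but not {\rm(SR)}, while $\sM_2$ satisfies {\rm(MC$_\Q$)} but not {\rm(MC$_{\Qb}$)}. In both spaces, linear independence over $\Q$ implies linear independence over $\Qb$.
\end{theorem}

We deduce this from a lemma. Its proof uses the standard normal form at an element of maximal rank, much as in Roy's proof of \cite[Theorem 2.2]{dk}. That theorem states that a linear space of singular matrices over an infinite field has a matrix coefficient $\langle w,\cdot\,v\rangle$, with $w,v\neq0$, that vanishes identically.

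\begin{lemma} \label{l:formal}
Let $k=\Q$ or $\Qb$. Suppose that no nonzero homogeneous polynomial over $k$ of degree at most $s$ vanishes at $\lambda=(\lambda_1,\dots,\lambda_s)$, and let $y_1,y_2,\dots$ be algebraically independent over $\Qb(\lambda)$. Then the span of the $\lambda_i$ and the $y_j$ satisfies {\rm(MC$_k$)}.
\end{lemma}

\begin{proof}
Write a singular $n\times n$ matrix as $M_0(\lambda)+M_1(y)$, where $M_0$ and $M_1$ are matrices of linear forms over $k$. Its determinant vanishes identically in $y$. Choose a $k$-point $\eta$ at which the rank $r$ of $M_1$ is maximal. The polynomial $\det(M_0(\lambda)+\tau M_1(\eta))$ in $\tau$ is zero, so $r<n$. Change bases over $k$ so that $M_1(\eta)=\mathrm{diag}(I_r,0)$, and let a prime denote the lower right block of size $c=n-r$. The coefficient of $\tau^r$ gives $\det M_0'(\lambda)=0$. The minors of size $r+1$ of $M_1(\tau\eta+y)$ vanish identically, and their coefficients of $\tau^r$ give $M_1'=0$.

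It now suffices to find nonzero $w,v\in k^c$ with $\langle w,M_0'(\xi)v\rangle=0$ identically in $\xi$. If $c>s$, fix any $v\ne0$; the requirement is then $s$ linear conditions on $w$. If $c\le s$, the hypothesis forces $\det M_0'(\xi)=0$, and \cite[Theorem 2.2]{dk} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formal}]
Let $u,t,y_1,y_2,\dots$ be algebraically independent. Each space will be spanned by the $y_j$ and a triple $\lambda$, and these generators will be linearly independent over $\Qb$.

For $\sM_1$ take $\lambda=(u,ut,ut^4)$. Distinct monomials of the same degree at most $3$ involve distinct powers of $t$, so Lemma~\ref{l:formal} applies for both fields $k$. However, the matrix
\[ \begin{pmatrix}\xi_2&\xi_1&0&0\\0&\xi_2&\xi_1&0\\0&0&\xi_2&\xi_1\\ \xi_3&0&0&\xi_2\end{pmatrix} \]
has determinant $\xi_2^4-\xi_1^3\xi_3$, which vanishes at $\lambda$.

For $\sM_2$ take $\lambda=(u,ut,\sqrt2\,ut^2)$. A rational form vanishing at $\lambda$ is divisible by both of $\xi_1\xi_3\pm\sqrt2\,\xi_2^2$, so the lemma applies with $k=\Q$. The matrix with rows $(\lambda_1,\lambda_2)$ and $(\sqrt2\lambda_2,\lambda_3)$ is singular. Its matrix coefficients are $u(w_1+\sqrt2\,tw_2)(v_1+tv_2)$, and these are nonzero for nonzero $w,v\in\Qb^2$.
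\end{proof}

\section{The Construction of Waldschmidt} \label{s:box}

This section contains a version of the auxiliary function of \cite{w}, with proofs for the reader's convenience. We first fix notation. For $z\in\Z_p^m$ and $g\in p\Z_p^m$, put
\[ \chi(z,g)=\exp(p\langle z,g\rangle)\in1+p^2\Z_p. \]
Let $x(z)\in(\Z_p^*)^n$ be the point with $x(z)^a=\chi(z,Aa)$ for all $a\in\Z^n$. For $z\in\Z^m$ we have $x((p-1)z)=\prod_i x_i^{p(p-1)z_i}$. Therefore every $x(z)$ lies in the closure of $X$. Moreover, if $\iota$ is the index of $X^{p(p-1)}$ in $X$, then every element of $X$ is of the form $\xi\,x(z)$, with $\xi$ in a fixed set of $\iota$ coset representatives.

\begin{lemma} \label{l:box}
Let $S\subset\Z^n$ be finite, with $AS$ contained in a subspace $G\subset\Q_p^m$ of dimension $\rho\ge1$. Let $T\ge1$ be an integer with $\#S\ge2\iota T^\rho$. Then there is a nonzero $P=\sum_{a\in S}c_at^a$ with $c_a\in\Z$, $|c_a|\le p^T$, and $\|P\|_X\le p^{-2T}$.
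\end{lemma}

\begin{proof}
The restrictions to $G$ of the forms $\langle z,\cdot\rangle$, $z\in\Z_p^m$, make up a free $\Z_p$-module of rank $\rho$. Let $z_1,\dots,z_\rho$ give a basis. Each value of $P$ on $X$ has the form
\[ \sum_a c_a\xi^a\prod_{j}\chi(z_j,Aa)^{u_j}=\sum_{k_1,\dots,k_\rho\ge0}\ \prod_j\binom{u_j}{k_j}\ \sum_ac_a\xi^a\prod_j(\chi(z_j,Aa)-1)^{k_j} \]
with $u_j\in\Z_p$. The inner sum is divisible by $p^{2T}$ if some $k_j\ge T$. Making the others divisible by $p^{2T}$ imposes $\iota T^\rho$ linear congruences. Since $(p^T+1)^{\#S}>p^{2T\iota T^\rho}$, two vectors in $\{0,\dots,p^T\}^S$ give the same residues. Their difference is the required $(c_a)$.
\end{proof}

In particular, there are polynomials supported in $K$ with $\|P\|_X\le p^{-\lfloor\omega(K)/2\iota\rfloor}|P|_p$. Since $\omega(2K)\le5^n\omega(K)$ by a covering argument, Theorem~\ref{t:small} is sharp up to a factor $O(L(D)^n)$ in the exponent.

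\begin{prop} \label{p:upper}
Let $V\subset\Q^n$ be a fixed subspace of dimension $i$, and suppose that $\rho=\rho(V)$ satisfies $1\le\rho<i$. Then $b(R)\ll(\log R)^{i\rho/(i-\rho)}$.
\end{prop}

\begin{proof}
For a large integer $D$, the set $S=V\cap\Z^n\cap[-D,D]^n$ has $\gg D^i$ elements, so Lemma~\ref{l:box} applies with $T\gg D^{i/\rho}$. Multiplying by $(t_1\cdots t_n)^D$ gives a polynomial $P$ of degree at most $2nD$ with
\[ \|P\|_X\|P\|_R\le p^{-T}(3D)^nR^{2nD}. \]
This is less than $1$ for a suitable $D\ll(\log R)^{\rho/(i-\rho)}$. Mixed volumes with more than $i$ copies of $\Delta(P)$ vanish, because $\dim\Delta(P)\le i$. By monotonicity of the others, $\BKd(P)\le(2nD)^i$.
\end{proof}

\section{Proof Strategy} \label{s:strategy}

In this section and the next we keep the hypotheses of Theorem~\ref{t:small} and write $L=L(D)$. We use the injection $a\mapsto Aa$ to regard $\Z^n$ as a subgroup of $p\Z_p^m$ as well as of $\R^n$. A subgroup $\Lambda\subset\Z^n$ can then be intersected both with $K$ and with a subspace of $\Q_p^m$. We put
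\[ \nu(\Lambda)=\#(\Lambda\cap K). \]

The function $P(x(z))$ is an exponential sum, and we will break it into pieces in two ways. Splitting along the cosets of a subspace makes the losses add. Splitting along residue classes modulo $p^k$ multiplies the loss by about $Lp^k$. If the exponents are evenly distributed in dimension $\delta$, the second operation also divides their number by $p^{k\delta}$, and so divides the $\delta$-th root of that number by $p^k$. We therefore split into residue classes until the exponents begin to concentrate on a subspace, and then split along that subspace. The subspace is chosen as in the construction of a Harder--Narasimhan filtration.

For the induction we need a relative form of the quantity to be bounded.

\begin{definition}
Let $\Lambda\subset\Z^n$ be a subgroup and $F\subset\Q_p^m$ a subspace, and let $Z_F$ be the set of $z\in\Z_p^m$ orthogonal to $F$. A {\em $(\Lambda,F)$-sum} is an expression
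\[ f(z)=\sum_{a\in S}c_a\chi(z,a), \]
where $S\subset\Lambda$, $S-S\subset K$, the elements of $S$ are distinct modulo $F$, and the $c_a\in\Q_p$ are not all zero. We set
\[ v(f)=\min_a v(c_a),\qquad v_F(f)=\min_{z\in Z_F}v(f(z)),\qquad T(\Lambda,F)=\sup_f\,\bigl(v_F(f)-v(f)\bigr). \]
\end{definition}

Thus $T(\Lambda,F)$ is a nonnegative integer or $\infty$. Translating $S$ by an element of $\Lambda$ multiplies each value of $f$ by a unit, so it changes neither $v(f)$ nor $v_F(f)$.

\begin{lemma} \label{l:fibre}
If $F\subset G$, then $T(\Lambda,F)\le T(\Lambda\cap G,F)+T(\Lambda,G)$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Given a $(\Lambda,F)$-sum $f$, partition $S$ into classes $S_j$ modulo $G$, write $f=\sum f_j$ accordingly, and pick $a_j\in S_j$. Number the classes so that $v(f_1)=v(f)$. After translation by $-a_1$, the sum $f_1$ is a $(\Lambda\cap G,F)$-sum. Hence some $z_0\in Z_F$ has $v(f_1(z_0))\le v(f)+T(\Lambda\cap G,F)$. For $z\in Z_G\subset Z_F$ we have
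\[ f(z_0+z)=\sum_jf_j(z_0)\chi(z,a_j). \]
The right side is a $(\Lambda,G)$-sum, so for some $z\in Z_G$ its valuation is at most $v(f_1(z_0))+T(\Lambda,G)$.
\end{proof}

For the second operation, suppose that $\Lambda$ is generated by $\Lambda\cap K$. Let $E$ be its $\Q_p$-span, and let $F\subset E$ have codimension $\delta\ge1$. The $\Z_p$-span of the image of $\Lambda$ in $E/F$ is free of rank $\delta$. Let $\pi_1,\dots,\pi_\delta\colon E\to\Q_p$ be the coordinates with respect to a basis of it, and put
\begin{equation} \label{e:lk}
 \Lambda_k=\{a\in\Lambda:\pi_i(a)\in p^k\Z_p\text{ for all }i\}.
\end{equation}
Then $[\Lambda:\Lambda_k]=p^{k\delta}$, because $\Z$ is dense in $\Z_p$, and $\bigcap_k\Lambda_k=\Lambda\cap F$.

\begin{lemma} \label{l:local}
For $k\ge1$ we have $T(\Lambda,F)\le7nLp^k\,(T(\Lambda_k,F)+1)$.
\end{lemma}

\begin{proof}
We may assume that $T=T(\Lambda_k,F)$ is finite. Let $\sR$ be the ring of functions on $\Lambda$ spanned over $\Z_p$ by the characters $\chi(z,\cdot)$ with $z\in Z_F$. For $\varphi\in\sR$ and a $(\Lambda,F)$-sum $f$, the function
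\[ f^\varphi(z)=\sum_ac_a\varphi(a)\chi(z,a) \]
is a $\Z_p$-linear combination of translates of $f$ by elements of $Z_F$. Hence
\begin{equation} \label{e:mult}
 v(f^\varphi(z))\ge v_F(f)\qquad\text{for all }z\in Z_F.
\end{equation}
We will find $\varphi\in\sR$ close to a multiple of the characteristic function of $\Lambda_k$.

Choose a basis $a_1,\dots,a_r$ of $E$ in $\Lambda\cap K$. By Definition~\ref{d:dio} and Cramer's rule, for each $i$ there is $z_i\in\Z_p^m$ with $\langle z_i,a_j\rangle=p^L\pi_i(a_j)$ for all $j$. Then $\langle z_i,\cdot\rangle=p^L\pi_i$ on all of $E$, and in particular $z_i\in Z_F$. Writing $q=\exp(p^{L+1})$, we conclude that $a\mapsto q^{\pi_i(a)}$ belongs to $\sR$. So does
\[ \psi(a)=\prod_{i=1}^\delta\theta(\pi_i(a)),\qquad\text{where }\ \theta(u)=\prod_{j=1}^{p^k-1}(q^u-q^j). \]
For $u\in\Z_p$ we have $v(q^u-q^j)=L+1+v(u-j)$. It follows that
\[ v(\psi(0))\le\delta p^k(L+2)\le3nLp^k. \]
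If $v(u)\ge k$, each quotient $(q^u-q^j)/(1-q^j)=1+(q^u-1)/(1-q^j)$ is congruent to $1$ modulo $p$. If $v(u)<k$, then $\theta(u)/\theta(0)$ has the same valuation as
\[ \binom{u-1}{p^k-1}=\frac{p^k}{u}\binom{u}{p^k}\in p\Z_p. \]
Therefore $\psi/\psi(0)$ takes values in $1+p\Z_p$ on $\Lambda_k$, and in $p\Z_p$ on the rest of $\Lambda$.

To improve the precision, use the polynomial
\[ h(y)=\sum_{j=T+1}^{2T+1}\binom{2T+1}{j}y^j(1-y)^{2T+1-j}. \]
In $\Z[y]$ it is congruent to $0$ modulo $y^{T+1}$ and to $1$ modulo $(1-y)^{T+1}$. Hence $h(\psi/\psi(0))$ agrees modulo $p^{T+1}$ with the characteristic function of $\Lambda_k$. Since $\deg h\le 2T+1$, the function $\varphi=\psi(0)^{2T+1}h(\psi/\psi(0))$ lies in $\sR$.

Now scale and translate $f$ so that $0\in S$ and $v(c_0)=v(f)=0$. Let $f_0$ be the part of $f$ supported on $\Lambda_k$, and choose $z\in Z_F$ with $v(f_0(z))\le T$. We have
\[ \psi(0)^{-(2T+1)}f^\varphi(z)\equiv f_0(z)\pmod{p^{T+1}}. \]
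By (\ref{e:mult}), $v_F(f)\le T+(2T+1)\cdot3nLp^k\le7nLp^k(T+1)$.
\end{proof}

\section{Proof of the Small Value Estimate} \label{s:proof}

We need one fact from the geometry of numbers. Put $C_0=(2n+3)^n$, so that $C=21npC_0$.

\begin{lemma} \label{l:count}
Let $\Lambda'\subset\Lambda$ be subgroups of $\Z^n$ such that $\Lambda'\cap K$ spans $\Lambda\otimes\Q$. Then
$[\Lambda:\Lambda']\,\nu(\Lambda')\le C_0\,\nu(\Lambda)$.
\end{lemma}

\begin{proof}
On $\Lambda\otimes\R$, the set $K$ cuts out the unit ball of a norm. Reducing modulo a basis taken from $\Lambda'\cap K$ shows that each coset of $\Lambda'$ in $\Lambda$ has a representative of norm at most $n$. Hence $B=\Lambda\cap(n+1)K$ has at least $[\Lambda:\Lambda']\nu(\Lambda')$ elements. Take a maximal subset of $B$ whose points are at mutual distance greater than $1$. The balls of radius $1/2$ about these points are disjoint and lie in a ball of radius $n+3/2$, so there are at most $C_0$ such points. Each element of $B$ differs from one of them by an element of $\Lambda\cap K$. Thus $\#B\le C_0\nu(\Lambda)$.
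\end{proof}

Call a pair $(\Lambda,F)$ {\em admissible} if $F$ is spanned over $\Q_p$ by $\Lambda\cap F\cap K$. Its {\em length} is
\[ r(\Lambda,F)=\rank\langle\Lambda\cap K\rangle-\rank\langle\Lambda\cap F\cap K\rangle, \]
where the brackets denote the subgroup of $\Z^n$ generated. The length is zero exactly when $\Lambda\cap K\subset F$.

\begin{prop} \label{p:main}
Let $(\Lambda,F)$ be admissible of length $r$, and let $Q\ge1$ satisfy
\begin{equation} \label{e:hyp}
 \nu(\Lambda\cap G)\le Q^{\dim(G/F)}\,\nu(\Lambda\cap F)\qquad\text{for all subspaces }G\supset F.
\end{equation}
Then $T(\Lambda,F)\le(CL)^rQ$.
\end{prop}

Theorem~\ref{t:small} is the case $\Lambda=\Z^n$, $F=0$, $Q=\omega(K)$. Indeed, $P(x(z))$ is a $(\Z^n,0)$-sum, the points $x(z)$ lie in the closure of $X$, and $r\le n$.

\begin{proof}
We induct on $r$. If $r=0$, the support of a $(\Lambda,F)$-sum satisfies $S-S\subset\Lambda\cap K\subset F$. It is therefore a single point, and $T(\Lambda,F)=0$.

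Suppose that $r>0$. Replacing $\Lambda$ by $\langle\Lambda\cap K\rangle$ affects neither the hypothesis nor $T(\Lambda,F)$, since every support can be translated into $\Lambda\cap K$. We may thus define $E$, $\delta\ge1$ and $\Lambda_k$ as in (\ref{e:lk}). As $\Lambda_k\cap F=\Lambda\cap F$, each pair $(\Lambda_k,F)$ is admissible. It satisfies (\ref{e:hyp}) with $Q$ replaced by
\[ Q_k=\max_{G\supsetneq F}\left(\frac{\nu(\Lambda_k\cap G)}{\nu(\Lambda\cap F)}\right)^{1/\dim(G/F)}, \]
and we have $Q\ge Q_0\ge Q_1\ge\cdots\ge1$. Let $k$ be the least nonnegative integer for which one of the following holds:
\begin{quote}
(a) $\Lambda_k\cap K$ does not span $\Lambda\otimes\Q$;

(b) $p^kQ_k>C_0Q$.
\end{quote}
Condition (a) holds for large $k$, when $\Lambda_k\cap K\subset F$, and neither condition holds for $k=0$. So $k$ exists, $k\ge1$, and by minimality
\begin{equation} \label{e:pq}
 p^kQ_k\le p\cdot p^{k-1}Q_{k-1}\le pC_0Q.
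\end{equation}
We claim that
\begin{equation} \label{e:claim}
 T(\Lambda_k,F)\le2(CL)^{r-1}Q_k.
\end{equation}
If (a) holds, then $(\Lambda_k,F)$ has length less than $r$, and the claim follows by induction.

Suppose that (a) fails, so that (b) holds. Lemma~\ref{l:count} and (\ref{e:hyp}) with $G=E$ give
\begin{equation} \label{e:strict}
 \nu(\Lambda_k)\le C_0p^{-k\delta}\nu(\Lambda)\le(C_0Q/p^k)^\delta\,\nu(\Lambda\cap F)<Q_k^\delta\,\nu(\Lambda\cap F).
\end{equation}
Since $\nu(\Lambda_k)\ge\nu(\Lambda\cap F)$, we get $Q_k>1$. Let $G$ attain the maximum defining $Q_k$. The span of $\Lambda_k\cap G\cap K$ strictly contains $F$ and has the same point count as $G$. By maximality it equals $G$. In particular $G\subset E$, and $G\neq E$ by (\ref{e:strict}).

The pairs $(\Lambda_k\cap G,F)$ and $(\Lambda_k,G)$ are therefore admissible, with positive lengths whose sum is $r$. Both satisfy (\ref{e:hyp}) with the constant $Q_k$. For the first this is immediate. For the second, any $H\supset G$ has
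\[ \nu(\Lambda_k\cap H)\le Q_k^{\dim(H/F)}\nu(\Lambda\cap F)=Q_k^{\dim(H/G)}\nu(\Lambda_k\cap G). \]
The inductive hypothesis and Lemma~\ref{l:fibre} now give (\ref{e:claim}).

Finally, Lemma~\ref{l:local} together with (\ref{e:claim}) and (\ref{e:pq}) yields
\[ T(\Lambda,F)\le7nLp^k\cdot3(CL)^{r-1}Q_k\le21npC_0L\,(CL)^{r-1}Q=(CL)^rQ. \qedhere \]
\end{proof}

\section{Application to Auxiliary Polynomials} \label{s:aux}

We begin with two elementary estimates, one for the lattice points and one for the archimedean size.

\begin{lemma} \label{l:bk}
Let $K=\Delta(P)-\Delta(P)$. Then $\#(\Z^n\cap K)\le8^n\max(1,\BKd(P))$.
\end{lemma}

\begin{proof}
Put $B=\Delta(P)+\Sigma$. The simplices $a+\Sigma$, for $a\in\Z^n\cap K$, have disjoint interiors and lie in $B-B$. The Rogers--Shephard inequality \cite{rs} states that $\Vol(B-B)\le\binom{2n}{n}\Vol(B)$. Hence $\#(\Z^n\cap K)\le4^nn!\Vol(B)$. Expanding $\Vol(B)$ in mixed volumes gives $n!\Vol(B)\le2^n\max(1,\BKd(P))$.
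\end{proof}

\begin{lemma} \label{l:arch}
Let $R$ exceed a suitable absolute constant, and let $P\in\Z[t_1,\dots,t_n]$ be nonzero of total degree $D\le R^{1/4}$. Then $|P(t)|\ge R^{D/3}$ at some $t\in\Z^n$ with $1\le t_j<R$ for all $j$.
\end{lemma}

\begin{proof}
Let $c_at^a$ be a nonzero term of degree $D$, and put $h=\lfloor R^{1/2}\rfloor$. Take the finite difference with step $h$ and of order $a_j$ in each variable $t_j$. This kills every other term of $P$ and leaves the constant $c_a\,a_1!\cdots a_n!\,h^D$. The same constant is a linear combination of the values of $P$ at the points $(1+hi_j)_j$, $0\le i_j\le a_j$, with coefficients whose absolute values sum to $2^D$. One of these values has absolute value at least $(h/2)^D\ge R^{D/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
The upper bound is Proposition~\ref{p:upper}, applied to a subspace attaining $e(A)$.

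For the lower bound, let $P$ be $R$-analytic. We may assume that $\BKd(P)\le(\log R)^{e(A)}$. Write $P=c\,t^aP_0$, where $c\in\Z$ and $P_0$ has coprime coefficients and is divisible by no variable. Then $\BKd(P_0)=\BKd(P)$. The degree $D$ of $P_0$ equals $n!\Vol(\Delta(P_0),\Sigma,\dots,\Sigma)$ \cite[Remark 5.4]{dk}, so
\[ D\le\BKd(P)\le(\log R)^{e(A)}. \]
Lemma~\ref{l:arch} applied to $P_0$ gives $\|P\|_R\ge|c|R^{D/3}$. Since $|c|\,|c|_p\ge1$, we obtain
\[ \|P_0\|_X<R^{-D/3}. \]
In particular $P_0\ne\pm1$, so $D\ge1$.

Apply Theorem~\ref{t:small} to $P_0$, with $K=\Delta(P_0)-\Delta(P_0)\subset[-D,D]^n$. As $A$ is Diophantine, $L(D)\ll\log\log R$, and therefore
\begin{equation} \label{e:omega}
 \omega(K)\gg DU,\qquad\text{where }\ U=\frac{\log R}{(\log\log R)^n}.
\end{equation}
For large $R$ this gives $\omega(K)>3D$. Let $G$ attain the maximum defining $\omega(K)$. Let $\nu$ be the number of $a\in\Z^n\cap K$ with $Aa\in G$, and let $V\subset\Q^n$ be their span. Put $i=\dim V$ and $\rho=\rho(V)$. By maximality $\dim G=\rho$, so $\omega(K)=\nu^{1/\rho}$.

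Some projection onto $i$ coordinates is injective on $V$, whence $\nu\le(3D)^i$. It follows that $\rho<i$, and (\ref{e:omega}) gives $\nu^{1/\rho}\gg\nu^{1/i}U$. By Lemma~\ref{l:bk},
\[ \BKd(P)\gg\nu\gg U^{i\rho/(i-\rho)}\ge U^{e(A)}. \qedhere \]
\end{proof}

\begin{remark}
The lower bound uses only values of $P$ at integer points. The theorem is therefore unchanged if the supremum defining $\|P\|_R$ is taken over real or integer arguments.
\end{remark}

To verify the Diophantine condition we use the $p$-adic theory of linear forms in logarithms, in the following weak form (see Yu \cite{yu}). If $\alpha_1,\dots,\alpha_n\in\Z_p^*$ are multiplicatively independent algebraic numbers, there is a constant $\kappa$ such that
\[ v(\alpha_1^{b_1}\cdots\alpha_n^{b_n}-1)\le\kappa\log(2\max|b_j|)\qquad\text{for all nonzero }b\in\Z^n. \]
Since $v(\log_px)=v(x^{p(p-1)}-1)-1$ for $x\in\Z_p^*$, a bound of the same shape holds for $v(\sum b_j\log_p\alpha_j)$.

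\begin{prop} \label{p:yu}
Let $n\ge2$, and suppose that the kernel of $A$ on $\Q_p^n$ is the line spanned by $\ell=(\log_p\alpha_j)_{j}$, with the $\alpha_j$ as above. Then $A$ is Diophantine, its columns are linearly independent over $\Q$, and $e(A)=n(n-1)$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_r\in\Z^n\cap[-D,D]^n$ be linearly independent, with $1\le r\le n-1$. The coordinates of $\ell\wedge a_1\wedge\cdots\wedge a_r$ are linear forms in the $\log_p\alpha_j$. Their coefficients are integers of absolute value at most $r!D^r$, and are not all zero. Hence some coordinate has valuation $\ll\log(2D)$.

The two linear maps
\[ a_1\wedge\cdots\wedge a_r\mapsto\ell\wedge a_1\wedge\cdots\wedge a_r,\qquad a_1\wedge\cdots\wedge a_r\mapsto Aa_1\wedge\cdots\wedge Aa_r \]
are both injective on $\bigwedge^r(\Q_p^n/\Q_p\ell)$, so they induce equivalent norms on that space. Thus some $r\times r$ minor of $(Aa_1,\dots,Aa_r)$ has valuation $\ll\log(2D)$. This shows that $A$ is Diophantine and that $\rho(V)=\dim V$ for every proper subspace $V$. Only $V=\Q^n$ contributes to $e(A)$.
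\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:answer}]
Here $Aa=\ell\times a$, where $\ell=(\log_p\gamma,-\log_p\beta,\log_p\alpha)\neq0$. The kernel of $A$ is spanned by $\ell$. If $\alpha,\beta,\gamma$ are multiplicatively independent, Proposition~\ref{p:yu} applies and $e(A)=6$. The result is then Theorem~\ref{t:threshold} with $\log R=3N\log M$.

If they are dependent, then $\ell\in V\otimes\Q_p$ for some plane $V\subset\Q^3$, and so $\rho(V)\le1$. If $\rho(V)=1$, Proposition~\ref{p:upper} gives $b(M^{3N})\ll N^2$. If $\rho(V)=0$, a fixed binomial vanishes on $X$, and $b$ is bounded.
\end{proof}

\section{Discussion} \label{s:discussion}

\subsection{The Factor One Half}

Let $m=n$ and let $\log R$ be proportional to $N$. The strategy of \cite{dk} calls for BK-degree less than $N^n$. For a matrix as in Theorem~\ref{t:threshold}, analytic polynomials of this size exist for all large $N$ if $e(A)<n$, and for no large $N$ if $e(A)>n$. Now
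\[ \frac{i\rho}{i-\rho}<n\quad\Longleftrightarrow\quad\rho<\frac{in}{i+n}. \]
The inequality on the right is Waldschmidt's Condition W \cite[\S4]{dk} for the $n\times i$ matrix obtained by restricting $A$ to $V$. If $A$ has rank $d$ and $\rho(V)=\min(\dim V,d)$ for every $V$, then $e(A)=nd/(n-d)$, and the condition becomes $d<n/2$.

In the setting of Question~\ref{q:dk}, the zeros on the diagonal of $A$ give polynomials of BK-degree $O(N^2)$ that vanish at the required points \cite[\S7.2]{dk}. Theorem~\ref{t:answer} shows that, for independent $\alpha,\beta,\gamma$, no polynomial of comparable size is small enough on $X$ to be $M^{3N}$-analytic.

\subsection{What Remains Open}

Theorem~\ref{t:threshold} does not decide the boundary case $e(A)=n$, which is where a counterexample to the $p$-adic Four Exponentials Conjecture would lie. We have also treated only groups $X$ with coordinates in $\Z_p^*$.

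Finally, one expects every matrix of $p$-adic logarithms of algebraic numbers to be Diophantine. This would follow from lower bounds, polynomial in the height, for the nonzero values of integer polynomials of bounded degree at such logarithms. We have verified the condition only in the situation of Proposition~\ref{p:yu}, where linear forms suffice.

\end{document}
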